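\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{defin}[subsubsection]{Definition}

\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}
\newcommand{\on}{\operatorname}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Sh}{\on{Sh}}
\newcommand{\Nilp}{{\on{Nilp}}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Rep}{\on{Rep}}
\newcommand{\QCoh}{\on{QCoh}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\Loc}{\on{Loc}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\At}{\on{At}}
\newcommand{\Ss}{\on{SS}}
\newcommand{\colim}{\on{colim}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
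\newcommand{\bP}{{\mathbb P}}
\newcommand{\Iw}{{\mathbf I}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\sP}{{\mathsf P}}
\newcommand{\sd}{{\mathsf d}}

\begin{document}

\title[Very stable bundles and local constancy]{Very Stable Bundles and Local Constancy of the Betti Automorphic Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

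\begin{abstract}
Nadler and Yun conjectured, and F\ae rgeman and Kj\ae rsgaard recently proved, that sheaves on $\Bun_G$ with nilpotent singular support form a locally constant sheaf of categories as the curve varies. We give a short proof, valid for every connected reductive group and every genus. All the generators we need come from one sheaf, the delta sheaf of a very stable parabolic bundle. We use no Eisenstein series, constant terms, Whittaker coefficients or induction on the rank.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a connected reductive group $G$ over $\bC$.

\subsection{The local constancy conjecture}

To a smooth projective connected complex curve $X$, Ben-Zvi and Nadler attach the category $\Sh_{\Nilp}(\Bun_G(X))$ of all sheaves on $\Bun_G(X)$ with singular support in the global nilpotent cone. Both the stack and the cone depend on the complex structure of $X$. They conjectured that the category does not \cite[Conjecture 4.14]{BZN}.

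\subsubsection{} Nadler and Yun proposed a sharper statement. For a family of curves $X\to S$, they constructed a closed conic Lagrangian $\Nilp_u\subset T^*\Bun_G(X/S)$ which lifts the nilpotent cones of the fibers \cite{NY2,NY3}. The following is their \cite[Conjecture 4.4.3]{NY2}, and the main theorem of F\ae rgeman and Kj\ae rsgaard \cite{FK}.

\begin{thm}\label{t:main}
Let $X\to S$ be a family of smooth projective connected complex curves over a contractible real analytic manifold. For every $s\in S$, restriction to the fiber is an equivalence
\[
\Sh_{\Nilp_u}(\Bun_G(X/S))\xrightarrow{\ \sim\ }\Sh_{\Nilp}(\Bun_G(X_s)).
\]
\end{thm}

Our purpose is to give a simpler proof. We do not need the running assumptions of \cite{FK} that $[G,G]$ be simply connected and the genus positive.

\subsection{Earlier work}

The proof in \cite{FK} uses two kinds of generators: Eisenstein series, and Hecke translates of the nilpotent projection of the Poincar\'e sheaf. That these generate is the non-vanishing theorem of F\ae rgeman and Raskin \cite{FR}. The first kind is handled by induction on the rank, after showing that Eisenstein and constant term functors preserve $\Nilp_u$. This involves Zastava spaces, Drinfeld--Pl\"ucker structures, Harder--Narasimhan strata and a combinatorial game. The second kind requires a theory of microstalks in families, applied to the Whittaker functional.

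We know of no other proof for general $G$. In semisimple rank one, Kj\ae rsgaard \cite{Kj} shows that $\Nilp_u\mathbin{\widehat{+}}\Nilp_u$ is non-characteristic over the base, and notes that this simplifies the proof. He also shows that this property fails for $GL_n$, $n\geq 3$, in genus at least $4$.

\subsection{Strategy of the proof}

Call a sheaf on the family \emph{rigid} if its morphisms to any sheaf with singular support in $\Nilp_u$ can be computed on any one fiber. It suffices to find, locally on $S$, rigid sheaves with singular support in $\Nilp_u$ whose fibers generate.

\subsubsection{} Add a Borel reduction at one point of the curve, and choose a family $y$ of such parabolic bundles which is \emph{very stable}: it admits no non-zero nilpotent Higgs field. Nilpotent sheaves are locally constant near $y$, so the delta sheaf $\delta$ of $y$ is rigid for trivial reasons. So are its Hecke translates. It remains to prove three things.

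\begin{enumerate}
\item The Iwahori--Hecke translates of $\delta$ detect every non-zero nilpotent sheaf. Indeed, the simple affine reflections enlarge the support of such a sheaf until it contains a whole component.
\item The sheaf $\delta$ is non-characteristic over the base. This has content because $\Bun_G$ is not separated. It follows from very stability and the Cartan decomposition.
\item An explicit sequential colimit of averaging functors turns non-characteristic constructible sheaves into sheaves with singular support in $\Nilp_u$, and turns the detecting family of (1) into a generating one.
\end{enumerate}

\subsubsection{} Apart from standard sheaf theory and geometric Satake, we use the basic properties of $\Nilp_u$ and two theorems about a single curve. These are the spectral action of \cite{NY1} and the nilpotence of Hecke-lisse sheaves from \cite{AGKRRV}, both stated in \S\ref{ss:inputs}. Both already underlie the spectral projector used in \cite{FK}. We use no result of \cite{FK} or \cite{FR}, nor the geometric Langlands equivalence.

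\subsubsection{} Several ideas are borrowed. The plan of looking for rigid generators is that of \cite{FK}. So is the idea of making them from non-characteristic constructible sheaves by Beilinson's spectral projector, arguing with perverse subobjects and extensions of the coefficient field, which builds on \cite{AGKRRV}. Our colimit is an elementary stand-in for that projector, assembled from the averaging functors of \cite{FGV}. The closest relative of (2) is the theorem of Gaitsgory and Raskin that the $!$-extension of the constant sheaf along the diagonal of $\Bun_G$ is locally acyclic over the base \cite{GR}. They prove it with the Drinfeld--Lafforgue--Vinberg compactification, and apply it to specialization of nilpotent sheaves. Very stable bundles go back to Drinfeld and Laumon \cite{La}. Enlarging supports along $\bP^1$-fibrations is a familiar device on flag varieties \cite{LV}, and Hecke functors are used in a similar spirit to move singular supports in \cite{FR}.

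\subsection{Structure of the paper}

Sections \ref{s:not} and \ref{s:aut} are preliminary. Statements (1), (2) and (3) are proved in Sections \ref{s:vs}, \ref{s:delta} and \ref{s:av}. Section \ref{s:proof} deduces the theorem.

\section{Notation and conventions}\label{s:not}

\subsection{Families and sheaves}

\subsubsection{Curves} A family of curves over a real analytic manifold $S$ is an analytic map from $S$ to the moduli stack $\fM_g$. Moduli stacks over $S$ are pulled back from the algebraic ones. We write $\omega$ for the canonical bundle of a curve, and fix a Borel subgroup $B\subset G$ with a maximal torus.

\subsubsection{Sheaves} The coefficient field $e$ is algebraically closed of characteristic zero, and $\check G$ is the dual group over $e$. We write $\Sh(\cY)$ for the stable $\infty$-category of all complexes of sheaves on $\cY$ in the classical topology, as in \cite[Appendix A]{NY2}, and $\Hom$ for the complex of morphisms. Subscripts, as in $\cF_s$, denote $*$-pullback along a change of base. \emph{Constructible} means bounded and complex constructible, with finite-dimensional stalks, on each finite type chart. A set of objects \emph{generates} a presentable stable category if it does so under colimits and shifts, or equivalently if its right orthogonal is zero.

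\subsection{Singular support}

We identify the real and holomorphic cotangent bundles of a complex manifold. Let $\cY\to S$ be smooth. For $\xi\in T^*\cY$, let $\bar\xi$ be its restriction to the fiber of $\cY\to S$. A conic set is \emph{non-characteristic} if $\bar\xi=0$ implies $\xi=0$ for its elements. A sheaf is non-characteristic if its singular support is.

We freely use the estimates for singular support under proper direct image and non-characteristic inverse image \cite[\S 5.4]{KS}; see \cite{RS} for unbounded complexes. We also use the following facts.

\begin{enumerate}
\item[(M1)] Non-characteristic sheaves remain so after any change of base, and their $*$- and $!$-restrictions to a fiber agree up to shift \cite[Proposition 5.4.13]{KS}.

\item[(M2)] The sheaves with singular support in a given closed cone form a presentable subcategory, closed under limits and colimits. If the cone is complex algebraic and isotropic, they are locally constant along the strata of an algebraic stratification \cite[Chapter 8]{KS}.

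\item[(M3)] Let $Y\to S$ be a holomorphic submersion. Subquotients of the perverse cohomology sheaves of a constructible $\cK$ on $Y$ have singular support in $\Ss(\cK)$. If $\cP$ is perverse and non-characteristic, then $\cP_s[-\dim_\bC S]$ is perverse \cite[Corollary 10.3.16]{KS}, and $\Ss(\cP_s)$ is \emph{equal} to the set of $\bar\xi$ with $\xi\in\Ss(\cP)$ over $s$. The equality holds because the characteristic cycle of a perverse sheaf is effective, and commutes with non-characteristic restriction \cite[Proposition 9.4.3]{KS}.

\item[(M4)] Let $\cF$ be a bounded complex on $Y\times\bR$, and let $\eta\in\Ss(\on{pr}_{Y!}\cF)$. Then there are covectors $(\eta_k,c_k\,dr)\in\Ss(\cF)$ with $\eta_k\to\eta$ and $c_k\to0$. This is Tamarkin's estimate \cite[Theorem 1.16]{GS}.
\end{enumerate}

\section{Automorphic Sheaves and Hecke Operators}\label{s:aut}

\subsection{The universal nilpotent cone}

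By definition, $\Nilp_u$ consists of the covectors killed by the codifferential of $\Bun_B(X/S)\to\Bun_G(X/S)$ at some $B$-reduction. The kernel of this codifferential at $P_B$ is $H^0(X_s,(\fg/\fb)^*_{P_B}\otimes\omega)$. So $\Nilp_u$ is the image of a map
\[
\kappa:\{(s,P_B,\phi)\mid \phi\in H^0(X_s,(\fg/\fb)^*_{P_B}\otimes\omega)\}\to T^*\Bun_G(X/S),
\]
which is linear in $\phi$ and satisfies $\overline{\kappa(s,P_B,\phi)}=\phi$. Every nilpotent Higgs field occurs as such a $\phi$: choose a suitable $B$-reduction at the generic point of the curve and extend it. By \cite{NY2,NY3}, the set $\Nilp_u$ is closed and non-characteristic.

\begin{lem}\label{l:contract}
Let $\cF$ be a non-characteristic sheaf on $\Bun_G(X/S)$. If $\xi\in\Ss(\cF)$ and $\bar\xi$ is nilpotent, then $\xi\in\Nilp_u$.
\end{lem}

\begin{proof}
Write $\xi=\kappa(s,P_B,\phi)+\tau$ with $\tau\in T_s^*S$. The actions of $2\check\rho(a)$, $a\in\bC^\times$, on $B$ and on $(\fg/\fb)^*$ extend to endomorphisms at $a=0$, and the second becomes zero there. Applying them to $(P_B,\phi)$ gives a family $(P_{B,a},\phi_a)$ over $\bC$, isomorphic to $(P_B,\phi)$ for $a\neq0$, with $\phi_0=0$. Thus $\kappa(s,P_{B,a},\phi_a)+\tau$ lies in $\Ss(\cF)$ for $a\neq0$, hence also for $a=0$. As $\cF$ is non-characteristic, $\tau=0$.
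\end{proof}

\subsection{Parabolic bundles}

\subsubsection{}\label{sss:S0} Fix a curve of genus $g$. Choose an algebraic family $X\to S_0$ over a smooth variety, having this curve as a fiber, with a section $x$ and a local coordinate $z$ along $x$. For $g\geq1$ we take $S_0$ \'etale over $\fM_{g,1}$, and for $g=0$ we take a point. Until the last step of \S\ref{s:proof}, every base $S$ comes with an analytic map to $S_0$. We often omit $X/S$ from the notation.

\subsubsection{} Let $\Iw\subset G(\bC(\!(z)\!))$ be the Iwahori subgroup, and let $\Bun_\Iw$ classify $G$-bundles $P$ with a $B$-reduction $b$ at $x$. A covector of $\Bun_\Iw(X_s)$ is a Higgs field with at most a simple pole at $x$, whose residue annihilates the Borel subalgebra given by $b$. We will use the following maps:
\begin{itemize}
\item the $G/B$-bundle $\pi:\Bun_\Iw\to\Bun_G$;
\item for each simple affine root, with minimal parahoric $\mathbf P_i$, the $\bP^1$-bundle $\pi_i:\Bun_\Iw\to\Bun_{\mathbf P_i}$;
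\item for each $\gamma\in\Omega:=N(\Iw)/\Iw$, the automorphism $\gamma$ of $\Bun_\Iw$ given by regluing at $x$.
\end{itemize}
The group $\Omega\simeq\pi_1(G)$ permutes the connected components of $\Bun_\Iw(X_s)$ transitively.

\begin{defin}
A sheaf $\cG$ on $\Bun_G$ or $\Bun_\Iw$ is \emph{automorphic} if it is non-characteristic and $\bar\xi$ is nilpotent for all $\xi\in\Ss(\cG)$. When $S$ is contractible, an arbitrary sheaf $\cK$ on one of these stacks is \emph{rigid} if
\[
\Hom(\cK,\cG)\to\Hom(\cK_s,\cG_s)
\]
is an isomorphism for every automorphic $\cG$ and every $s\in S$.
\end{defin}

By Lemma \ref{l:contract}, the automorphic sheaves on $\Bun_G$ are exactly the objects of $\Sh_{\Nilp_u}(\Bun_G)$. Automorphic sheaves are stable under change of base. Rigid sheaves are stable under shifts, direct summands and colimits.

\subsection{Hecke operators}

By a \emph{Hecke correspondence} $\cY_1\xleftarrow{q_1}\cZ\xrightarrow{q_2}\cY_2$, where each $\cY_j$ is $\Bun_G$ or $\Bun_\Iw$, we mean a composite of the following correspondences and their transposes:
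\begin{enumerate}
\item[(a)] the graphs of $\pi$ and of the $\gamma\in\Omega$;
\item[(b)] the fiber products $\Bun_\Iw\times_{\Bun_{\mathbf P_i}}\Bun_\Iw$;
\item[(c)] the stacks of modifications of $G$-bundles of type $\leq\lambda$, at $x$ or at a moving point of $X$, with the Schubert variety replaced by a resolution which is equivariant for $G(\bC[\![z]\!])$ and for changes of coordinate (see \cite[\S 3.2]{NY1}).
\end{enumerate}
Both $q_1$ and $q_2$ are smooth and proper. A local system $M$ on $\cZ$, of any rank, defines an adjoint pair
\[
\Phi=q_{2*}(q_1^*(-)\otimes M),\qquad \Phi^R=q_{1*}\,\mathcal Hom(M,q_2^!(-)).
\]
A \emph{Hecke operator} is a direct summand of a finite sum of shifts of such functors $\Phi$. For example, the usual Hecke functor $\sH_{W,x}$ at $x$, for $W$ a finite-dimensional representation of $\check G$, is a Hecke operator by the decomposition theorem.

\begin{lem}\label{l:hecke}
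Hecke operators commute with change of base. They and their right adjoints preserve non-characteristic sheaves and automorphic sheaves. Hecke operators preserve rigid sheaves.
\end{lem}

\begin{proof}
It suffices to treat $\Phi$. The first claim is proper base change.

Locally, $-\otimes M$ is a direct sum and $\mathcal Hom(M,-)$ is a product, so neither enlarges singular support. Hence, for $\xi_2\in\Ss(\Phi\cF)$, there are a point of $\cZ$ and $\xi_1\in\Ss(\cF)$ with $q_1^*\xi_1=q_2^*\xi_2$ at that point. The maps $q_j^*$ are injective on covectors, both absolutely and on fibers. So $\xi_1$ and $\xi_2$ vanish together, as do $\bar\xi_1$ and $\bar\xi_2$. Thus $\Phi$ preserves non-characteristic sheaves.

The point of $\cZ$ identifies the two $G$-bundles away from a finite set. Regluing both infinitesimally at a further point of the curve gives tangent vectors to $\cZ_s$. Pairing with these vectors shows that the Higgs fields $\bar\xi_1$ and $\bar\xi_2$ agree generically. Thus $\Phi$ preserves automorphic sheaves. The same reasoning applies to $\Phi^R$.

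Finally, let $\cG$ be automorphic. The functors $q_2^!$ and $q_{1*}$ commute with restriction to a fiber. The functor $\mathcal Hom(M,-)$ commutes with $!$-restriction, hence by (M1) with $*$-restriction of non-characteristic sheaves. So the base change map $(\Phi^R\cG)_s\to\Phi^R(\cG_s)$ is an isomorphism. It identifies the restriction map on $\Hom(\Phi\cK,\cG)$ with that on $\Hom(\cK,\Phi^R\cG)$, which proves the last claim.
\end{proof}

\section{Very Stable Bundles}\label{s:vs}

In this section we construct rigid sheaves which detect all automorphic sheaves on a fiber.

\subsection{The very stable locus}

A point of $\Bun_\Iw(X_s)$ is \emph{very stable} if its only nilpotent covector is zero. The very stable points form a Zariski open substack of $\Bun_\Iw(X/S_0)$, since the complement is the image of the projectivization of a closed cone. Over this locus the singular support of an automorphic sheaf lies in the zero section. So \emph{automorphic sheaves are locally constant on the very stable locus}.

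\begin{lem}\label{l:isotropic}
The nilpotent cone in $T^*\Bun_\Iw(X_s)$ is isotropic. In particular, very stable points are dense in $\Bun_\Iw(X_s)$.
\end{lem}

\begin{proof}
We follow Ginzburg \cite{Gi}. A nilpotent covector $\phi$ at $(P,b)$ annihilates $\fb_{P_B}$ for some $B$-reduction $P_B$ of $P$. Let $w$ be the relative position of $P_B|_x$ and $b$. Pairs $(P_B,b)$ in position $w$ form a smooth stack, and $\phi$ is killed by the codifferential of its map to $\Bun_\Iw(X_s)$. The Liouville form vanishes on the covectors killed by the codifferential of any map, and our stacks have countably many finite type charts. So the cone is isotropic. On a chart of dimension $m$, its projectivization therefore has dimension less than $m$.
\end{proof}

\subsection{Enlarging supports}

A \emph{word} is a finite composite of the endofunctors $\pi_i^*\pi_{i*}$ and $\gamma_*$ of $\Sh(\Bun_\Iw)$. Words are Hecke operators. Up to shift, passing to the right adjoint permutes the words.

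\begin{prop}\label{p:detect}
Let $\cG\neq0$ be an automorphic sheaf on $\Bun_\Iw(X_s)$, and let $y$ be a very stable point. Then $\Theta\cG$ has non-zero stalk at $y$ for some word $\Theta$.
\end{prop}

\begin{proof}
All the sheaves $\Theta\cG$ are automorphic. By Lemma \ref{l:isotropic} and (M2), they are locally constant along the strata of an algebraic stratification. Among them choose a sheaf $\cF$, and an irreducible component $Z$ of its support, such that $Z$ has the least possible codimension.

\step{1} We claim that $Z=\pi_i^{-1}\pi_i(Z)$ for every $i$. Otherwise the closed irreducible set $Z'=\pi_i^{-1}\pi_i(Z)$ strictly contains $Z$, so it is not contained in the support of $\cF$. The line over a general point of $\pi_i(Z)$ then meets this support in a finite set, and at one point of this set the stalk of $\cF$ is non-zero. The cohomology of $\cF$ on the line is the direct sum of these stalks, so it is non-zero. Hence the support of $\pi_i^*\pi_{i*}\cF$ contains $Z'$, contrary to the choice of $Z$.

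\step{2} We claim that $Z$ has codimension zero. Let $p$ be a general point of $Z$, and let $\phi$ be conormal to $Z$ at $p$. Near $p$, the sheaf $\cF$ is a non-zero locally constant complex on the smooth substack $Z$. So $\phi$ lies in $\Ss(\cF)$ and is nilpotent.

Trivialize $p$ on the formal disc at $x$. By Step 1, regluing $p$ by any element of the group generated by the $\mathbf P_i$ gives a point of $Z$. This group contains $\exp(fn)$ for all $f\in\bC(\!(z)\!)$ and all nilpotent $n\in\fg$. Differentiating, we see that $\phi$ has zero residue pairing with $[\fg,\fg](\!(z)\!)$. Being nilpotent, $\phi$ also generically annihilates a Borel subalgebra. Since $\fb+[\fg,\fg]=\fg$, we get $\phi=0$.

\step{3} Thus $Z$ is a connected component of $\Bun_\Iw(X_s)$. Applying some $\gamma_*$, we may assume that it contains $y$. The very stable locus of $Z$ is dense and connected, and $\cF$ is locally constant on it. So the stalk of $\cF$ at $y$ is non-zero.
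\end{proof}

\subsection{Test sheaves}\label{ss:test}

By Lemma \ref{l:isotropic}, the very stable locus is smooth and surjective over $S_0$. Replacing $S_0$ by an \'etale neighborhood of the given curve, we fix a very stable section
\[
y:S_0\to\Bun_\Iw(X/S_0),\qquad\text{and put}\quad\delta:=y_!\,e_{S_0}.
\]
A \emph{test sheaf} is a sheaf on $\Bun_G(X/S_0)$ of the form $\sH_{W,x}\,\pi_*\,\Theta(\delta)$, with $\Theta$ a word and $W$ a finite-dimensional representation of $\check G$. Test sheaves are constructible, and are stable under the functors $\sH_{W,x}$.

\begin{cor}\label{c:test}
Let $S\to S_0$ be a contractible base.
\begin{enumerate}
\item For every test sheaf $\cK$, the sheaf $\cK_S$ is rigid.
\item If $\cG\in\Sh_\Nilp(\Bun_G(X_s))$ and $\Hom(\cK_s,\cG)=0$ for all test sheaves $\cK$, then $\cG=0$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\cG'$ be automorphic on $\Bun_\Iw(X/S)$, so locally constant near $y$. Then $y^!\cG'$ is a shift of $y^*\cG'$, is locally constant, and commutes with restriction to $s$. Since $\Hom(\delta_S,\cG')=\Gamma(S,y^!\cG')$ and $S$ is contractible, $\delta_S$ is rigid. Lemma \ref{l:hecke} now gives (1).

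In the same way, $\Hom(\pi_*\Theta(\delta_s),\cG)$ is a shift of the stalk of $\Theta^R\pi^*\cG$ at $y(s)$. So (2) follows from Proposition \ref{p:detect}.
\end{proof}

\section{Non-characteristicness of the Delta Sheaf}\label{s:delta}

\subsection{The statement}

The section $y$ is in general far from proper, and $\delta$ has singular support along the whole closure of its image. Nevertheless:

\begin{prop}\label{p:nc}
The sheaf $\delta$ is non-characteristic over $S_0$. Hence so is every test sheaf.
\end{prop}

The second assertion follows from the first by Lemma \ref{l:hecke}. For $g=0$ the base is a point and there is nothing to prove, so let $g\geq1$.

\subsection{Level structures}

Let $\cU\subset\Bun_\Iw(X/S_0)$ be a quasi-compact open substack containing the image of $y$. For $N\geq1$ put $D=\Spec\bC[z]/z^N$. Let $S_1\to S_0$ be the smooth surjection which classifies isomorphisms of $D$ with the divisor $Nx$. Let $Y\to\cU\times_{S_0}S_1$ classify trivializations of $P$ over $D$ compatible with $b$. This is a torsor under the preimage $J$ of $B$ in $G(\bC[z]/z^N)$. We take $N$ so large that $Y$ is a smooth separated scheme. After replacing $S_1$ by an \'etale cover, $y$ lifts to a section $\tilde y:S_1\to Y$.

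Since $S_0$ is \'etale over $\fM_{g,1}$, the tangent space of $Y$ at a point with underlying bundle $P$ is $H^1(X_s,\At(P)(-Nx))$. Here $\At(P)$ is the Atiyah bundle, an extension of the tangent bundle of $X_s$ by $\fg_P$. Dually, the cotangent space is the middle term of
\begin{equation}\label{eq:atiyah}
0\to H^0(\omega^{2}(Nx))\to H^0(\At(P)^*\otimes\omega(Nx))\to H^0(\fg_P^*\otimes\omega(Nx))\to0;
\end{equation}
compare \cite[\S 2]{Kj}. The left term is $T_s^*S_1$, and the surjection is $\xi\mapsto\bar\xi$. The action of $J$ on $T^*Y$ changes only the trivialization, and not $P$ or the section of $\At(P)^*\otimes\omega(Nx)$.

\begin{lem}\label{l:cartan}
Let $\xi_k\in T^*Y$ converge to a point of the zero section, and let $h_k\in J$. If $h_k\xi_k$ converges to a covector $\eta$ with $\bar\eta=0$, then $\eta=0$.
\end{lem}

\begin{proof}
The pair $(\lim\xi_k,\eta)$ lies in the closure of the image of the algebraic map $(h,\xi)\mapsto(\xi,h\xi)$. So it is the value at $\epsilon=0$ of a pair $\xi,\xi'$ of $\bC[\![\epsilon]\!]$-points of $T^*Y$ which differ by an element of $J(\bC(\!(\epsilon)\!))$. We obtain bundles $P,P'$ on the same curve over $\bC[\![\epsilon]\!]$, and an isomorphism $f:P\to P'$ over $\bC(\!(\epsilon)\!)$ which matches the sections $\xi$ and $\xi'$.

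Let $A$ be the completed local ring of the total space of this curve at the generic point of its special fiber. It is a discrete valuation ring with uniformizer $\epsilon$. Both bundles are trivial over its residue field, by Steinberg's theorem, hence over $A$. By the Cartan decomposition
\[
G(A[\epsilon^{-1}])=\bigcup_\lambda G(A)\,\epsilon^\lambda\,G(A),
\]
we can choose trivializations over $A$ in which $f=\epsilon^\lambda$. They define connections along the curve, that is, splittings $\nabla$ of $\At(P)$ and $\nabla'$ of $\At(P')$ over $A$. Since $\epsilon^\lambda$ is constant along the curve, $f$ carries $\nabla$ to $\nabla'$. The quadratic differentials $\xi\circ\nabla$ and $\xi'\circ\nabla'$ therefore agree over $A[\epsilon^{-1}]$, and so over $A$. Modulo $\epsilon$, the first is zero. The second is $\eta$, which is a quadratic differential by \eqref{eq:atiyah}.
\end{proof}

\subsection{Proof of Proposition \ref{p:nc}}

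It suffices to show that the pullback $\delta_Y$ of $\delta$ to $Y$ is non-characteristic over $S_1$. Let $\eta\in\Ss(\delta_Y)$ lie over $s\in S_1$, with $\bar\eta=0$.

\step{1} By base change, $\delta_Y=\on{pr}_{Y!}e_\Gamma$ for the closed submanifold
\[
\Gamma=\{(p,h)\in Y\times J\mid h^{-1}p\in\tilde y(S_1)\}.
\]
Trivialize $T^*J$ by left translations, and let $\mu:T^*Y\to\on{Lie}(J)^*$ be the moment map. The conormal vectors to $\Gamma$ at $(p,h)$ are the pairs $(h\xi,-\mu(\xi))$, with $\xi$ conormal to $\tilde y(S_1)$ at $h^{-1}p$.

Embed $J$ as a closed subgroup of some $GL_m$, and put $r(h)=\log(\|h\|^2+\|h^{-1}\|^2)$, using the Hilbert--Schmidt norm. The function $r$ is smooth and proper, and $dr$ is bounded in our trivialization. Apply (M4) to the proper direct image $(\on{id}\times r)_!e_\Gamma$. We obtain elements $h_k\in J$ and covectors $\xi_k$ conormal to $\tilde y(S_1)$ such that
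\[
h_k\xi_k\to\eta,\qquad\mu(\xi_k)\to0.
\]
The base points of the $\xi_k$ converge to $\tilde y(s)$, because $J$ acts over $S_1$.

\step{2} We claim that $\xi_k\to0$. If not, choose a norm and pass to a subsequence along which $|\xi_k|$ is bounded away from zero and $\xi_k/|\xi_k|$ converges to some $\xi$. This is a non-zero conormal vector to a section, so $\bar\xi\neq0$. Moreover $\mu(\xi)=0$, so $\bar\xi$ is a covector of $\Bun_\Iw(X_s)$ at $y(s)$.

A homogeneous invariant polynomial on $\fg^*$ of positive degree takes the same value on $\bar\xi_k$ as on $\overline{h_k\xi_k}$, and $\overline{h_k\xi_k}\to\bar\eta=0$. So all such polynomials vanish on $\bar\xi$. Thus $\bar\xi$ is nilpotent, which contradicts the very stability of $y(s)$.

Lemma \ref{l:cartan} now gives $\eta=0$. \qed

\section{Averaging Functors}\label{s:av}

In this section we turn test sheaves into automorphic sheaves. Let $U\subset S_0$ be an open ball around the given curve. Choose a diffeomorphism $X_U\simeq\Sigma\times U$ over $U$ under which $x$ is constant.

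\subsection{Recollections on the Hecke action}\label{ss:inputs}

For $W\in\Rep(\check G)$, geometric Satake gives the Hecke functor at a moving point,
\[
\sH_W:\Sh(\Bun_G(X/U))\to\Sh(\Bun_G(X/U)\times\Sigma).
\]
As usual, these functors and their fusion are encoded by an action $\star$ of the presentable symmetric monoidal category
\[
\cR=\Rep(\check G)_{\on{Ran}}=\underset{I_1\to I_2}{\colim}\ \Rep(\check G)^{\otimes I_1}\otimes\Sh(\Sigma^{I_2}),
\]
where the colimit runs over twisted arrows of finite sets \cite[\S\S 11, 18]{AGKRRV}. The Satake kernels are defined using local coordinates, so the construction is the same for a family as for one curve, and commutes with restriction to fibers. All we need to know about $\cR$ is that there is a symmetric monoidal functor
\[
\Rep(\check G)\to\Sh(\Sigma)\otimes\cR,\quad W\mapsto\underline W,\qquad\text{with}\quad\underline W\star\cF=\sH_W(\cF).
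\]

The next two theorems concern a single curve $X_s$. Let $\LS$ be the derived stack of $\check G$-local systems on $\Sigma$. Let $\Loc:\cR\to\QCoh(\LS)$ be the symmetric monoidal functor which sends $\underline W$ to the local system associated with $W$ and the universal $\check G$-local system.

\begin{thm}[{\cite[Theorems 1.2.1, 1.3.1]{NY1}, see also \cite[\S B.4]{GKRV}}]\label{t:NY}
The action of $\cR$ preserves $\Sh_\Nilp(\Bun_G(X_s))$, and on this subcategory it factors through $\Loc$.
\end{thm}

An \emph{ind-constructible} sheaf is a compatible system, over finite type charts, of formal ind-objects in algebraically constructible complexes. In the next statement the coefficients are any algebraically closed field of characteristic zero.

\begin{thm}[{a case of \cite[Theorem 14.4.3]{AGKRRV}}]\label{t:AG}
Let $\cF$ be an ind-constructible sheaf on $\Bun_G(X_s)$. Suppose that, for each irreducible $W$, the sheaf $\sH_W(\cF)$ is a direct summand of some $\cF'\boxtimes M$, with $\cF'$ ind-constructible and $M$ a local system of finite rank on $X_s$. Then, on every chart, each constructible subobject of each perverse cohomology of $\cF$ has nilpotent singular support.
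\end{thm}

\subsection{Inverting a determinant}

Fix a faithful representation $V$ of $\check G$ with trivialized determinant, and let $n=\dim V$. Every irreducible representation of $\check G$ is a summand of a tensor power of $V$.

Let $E\supset e$ be an algebraically closed field, and let $L$ be a rank $n$ local system of $E$-vector spaces on $\Sigma$ with trivialized determinant. We will force $\underline V$ to become isomorphic to $L$, by adjoining a universal map between them and inverting its determinant. We work in the category $\cR_E$ of $E$-modules in $\cR$, with tensor products over $E$. Its objects act on sheaves through their underlying objects in $\cR$.

\subsubsection{} Write $p:\Sigma\to\on{pt}$, and put
\[
\sA=p_!(\underline V\otimes L^\vee)[2]\in\cR_E,\qquad\sB=\bigoplus_{d\geq0}\Sym^d\sA.
\]
The functors $\Sym^d\sA\star-$ are the averaging functors. Each is a summand of $\sA^{\otimes d}\star-$. By the decomposition theorem it is therefore a Hecke operator, coming from $d$-fold composites of correspondences of type (c) with $M=(L^\vee)^{\boxtimes d}$. In particular, it sends constructible sheaves to constructible sheaves of $E$-vector spaces.

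\subsubsection{} Since $p^!=p^*[2]$, adjunction gives $\underline V\otimes L^\vee\to p^*\sA$, and so a map of graded algebras
\[
\Sym(\underline V\otimes L^\vee)\to p^*\sB.
\]
The source is the image of the coordinate ring of $n\times n$ matrices under the tensor functor out of $\Rep(SL_n\times SL_n)$ defined by $\underline V$ and $L$. The generic matrix and its adjugate thus give $p^*\sB$-linear maps
\[
u:\underline V\otimes p^*\sB\to L\otimes p^*\sB,\qquad u':L\otimes p^*\sB\to\underline V\otimes p^*\sB
\]
of degrees $1$ and $n-1$. By Cramer's rule, both composites are multiplication by
\[
\det u\in H^0\Hom(\mathbf 1,p^*\Sym^n\sA)=\bigoplus_{j=0}^2H^j(\Sigma)\otimes H^{-j}\Hom(\mathbf 1,\Sym^n\sA).
\]
Write $\det u=\sd+\nu$, where $\sd:\mathbf 1\to\Sym^n\sA$ is the component with $j=0$. Then $\nu^3=0$, so $u''=(\sd^2-\sd\nu+\nu^2)u'$ satisfies
\begin{equation}\label{eq:cramer}
uu''=\sd^3,\qquad u''u=\sd^3.
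\end{equation}

\begin{defin}
We set $\sP_L=\colim\big(\mathbf 1\xrightarrow{\sd}\Sym^n\sA\xrightarrow{\sd}\Sym^{2n}\sA\xrightarrow{\sd}\cdots\big)\in\cR_E$.
\end{defin}

\subsection{Producing automorphic sheaves}

\begin{prop}\label{p:aut}
For every test sheaf $\cK$, the sheaf $\sP_L\star\cK_U$ is automorphic.
\end{prop}

\begin{proof}
Put $\cK_i=\Sym^{ni}\sA\star\cK_U$, so that $\sP_L\star\cK_U=\colim_i\cK_i$. Each $\cK_i$ is constructible over $E$. It is non-characteristic by Proposition \ref{p:nc} and Lemma \ref{l:hecke}.

\step{1} Fix $s\in U$. For $k\geq0$, let $\cF_k$ be the ind-constructible sheaf on $\Bun_G(X_s)$ given by the sequence $(\Sym^{k+ni}\sA\star\cK_s)_i$ with transition maps $\sd$. By \eqref{eq:cramer}, the map $u$ induces isomorphisms of ind-objects
\[
\sH_V(\cF_k)\simeq\cF_{k+1}\boxtimes L.
\]
Iterating and restricting to the diagonal gives $\sH_{V^{\otimes k}}(\cF_0)\simeq\cF_k\boxtimes L^{\otimes k}$. So Theorem \ref{t:AG} applies to $\cF_0$. Perverse sheaves on a finite type chart have finite length. We conclude that on such a chart, for given $i$ and $m$, the image of
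\[
{}^pH^m(\cK_{i,s})\to{}^pH^m(\cK_{j,s})
\]
has nilpotent singular support for all large $j$.

\step{2} Take a finite type chart of $\Bun_G(X/S_0)$, and work on a relatively compact open subset $Y$ of its preimage over $U$. Fix $m$, and let $\cP_{ij}$ be the image of ${}^pH^m(\cK_i)\to{}^pH^m(\cK_j)$ on $Y$. As $j$ grows, these are successive quotients of ${}^pH^m(\cK_i)$. Their characteristic cycles are effective, non-increasing, and involve only finitely many components of $\Ss(\cK_i)$. So they stabilize to a perverse sheaf $\cP_i$.

By (M3), the formation of $\cP_{ij}$ commutes with restriction to fibers, up to shift. By Step 1, every fiber of $\cP_i$ therefore has nilpotent singular support. Let $\xi\in\Ss(\cP_i)$. By (M3) again, $\bar\xi$ is nilpotent and $\xi\in\Ss(\cK_i)$. Lemma \ref{l:contract}, applied to $\cK_i$, shows that $\xi\in\Nilp_u$.

\step{3} We now take colimits in $\Sh(Y)$ and use (M2). The sequences $({}^pH^m(\cK_i))_i$ and $(\cP_i)_i$ are isomorphic as ind-objects, so $\colim_i{}^pH^m(\cK_i)$ has singular support in $\Nilp_u$. Taking extensions and colimits, the same holds for $\cQ_a=\colim_i{}^p\tau^{\geq a}\cK_i$, for each integer $a$. The fiber of $\colim_i\cK_i\to\cQ_a$ lies in ordinary cohomological degrees $<a$, and $Y$ has finite cohomological dimension. Hence $\colim_i\cK_i=\lim_{a\to-\infty}\cQ_a$ has singular support in $\Nilp_u$.
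\end{proof}

\subsection{Generation on a fiber}

\begin{prop}\label{p:gen}
Let $s\in U$. As $(E,L)$ and the test sheaf $\cK$ vary, the sheaves $\sP_L\star\cK_s$ generate $\Sh_\Nilp(\Bun_G(X_s))$.
\end{prop}

\begin{proof}
Let $\cD$ be the subcategory they generate. Let $\ell$ be the left adjoint to the inclusion of $\Sh_\Nilp(\Bun_G(X_s))$ in all sheaves, which exists by (M2). By Corollary \ref{c:test}(2), the objects $\ell(\cK_s)$ generate. We show that they lie in $\cD$.

\step{1} A functor commutes with $\ell$ if both it and its right adjoint preserve nilpotent sheaves. By Lemma \ref{l:hecke} and (M2), this applies to $\sH_{W,x}$ and to $\sP_L\star-$. With Proposition \ref{p:aut} and Theorem \ref{t:NY}, we get
\[
\sP_L\star\cK_s\simeq\ell(\sP_L\star\cK_s)\simeq\Loc(\sP_L)\star\ell(\cK_s).
\]
Let $\cI\subset\QCoh(\LS)$ consist of the objects whose action sends every $\ell(\cK_s)$ into $\cD$. It contains each $\Loc(\sP_L)$, and is closed under colimits, shifts and summands. Since test sheaves are stable under $\sH_{W,x}$, it is also closed under tensoring with the bundles $\Loc(\underline W_x)$. These generate $\QCoh(\LS)$, because $\LS$ is affine over $B\check G$. So $\cI$ is a tensor ideal, and we must show that it contains $\cO_\LS$.

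\step{2} Let $\sigma:\Spec E\to\LS$ be a geometric point. We claim that $\sigma_*E\in\cI$. Take for $L$ the local system associated with $\sigma$ and $V$, and apply the $E$-linear tensor functor $\cR_E\to\on{Vect}_E$ induced by $\sigma^*\Loc$. It sends $\underline V$ to $L$, and $\sA$ to $p_!(L\otimes L^\vee)[2]$. The evaluation map $L\otimes L^\vee\to E$ is adjoint to a linear functional on this complex. The resulting character of its symmetric algebra specializes $u$ to $\on{id}_L$, and hence $\sd$ to $1$. So no power of $\sd$ becomes zero, and the image of $\sP_L$ in $\on{Vect}_E$ is non-zero.

This image is the base change of $\sigma^*\Loc(\sP_L)$ along $E\otimes_eE\to E$, so $\sigma^*\Loc(\sP_L)\neq0$. Therefore a shift of $\sigma_*E$ is a summand of $\sigma_*\sigma^*\Loc(\sP_L)\simeq\Loc(\sP_L)\otimes\sigma_*E$, which lies in $\cI$.

\step{3} Write $\LS=\Spec(C)/\check G$, where $\Spec(C)$ is the derived fiber over $1$ of the product of commutators $\check G^{2g}\to\check G$. The algebra $C$ has finitely many non-zero cohomology groups, and $H^0(C)$ is Noetherian. The derived category of a Noetherian ring is generated by its residue fields \cite[\S 2]{Ne}. So the $C$-module $C$ lies in the subcategory generated by the algebraic closures of the residue fields of $H^0(C)$. By Step 2, its direct image to $\LS$ lies in $\cI$. Since $\check G$ is reductive, $\cO_\LS$ is a summand of this direct image.
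\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

We now prove Theorem \ref{t:main}. Write $\cC(S)=\Sh_{\Nilp_u}(\Bun_G(X/S))$.

\step{1} Suppose first that the family over the contractible base $S$ is pulled back along a map $S\to U$, with $U$ as in \S\ref{s:av}. Consider the sheaves
\[
\cQ=(\sP_L\star\cK_U)_S,
\]
for all $(E,L)$ and all test sheaves $\cK$. They lie in $\cC(S)$ by Proposition \ref{p:aut}. Each is a colimit of Hecke operators applied to $\cK_S$, so it is rigid by Corollary \ref{c:test}(1) and Lemma \ref{l:hecke}. For every $s\in S$, the fibers $\cQ_s$ generate $\cC(s)$ by Proposition \ref{p:gen}.

Suppose that $\cG\in\cC(S)$ is right orthogonal to all the $\cQ$. By rigidity, each $\cG_s$ is right orthogonal to all the $\cQ_s$. So every $\cG_s$ vanishes, and $\cG=0$. Thus the $\cQ$ generate $\cC(S)$, and every object of $\cC(S)$ is rigid. This says that $\cC(S)\to\cC(s)$ is fully faithful. Since it preserves colimits and its image contains generators, it is an equivalence.

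\step{2} Now let $S$ be any contractible base. The curve in \S\ref{sss:S0} was arbitrary, and $U\to\fM_g$ is a submersion. So the map $S\to\fM_g$ lifts locally to balls $U$ of the kind just considered. Choose a cover of $S$ by open sets which admit such lifts and whose non-empty finite intersections $S_\alpha$ are contractible. Small convex balls for a Riemannian metric will do. Singular support is a local condition, so
\[
\cC(S)\simeq\lim_\alpha\cC(S_\alpha),
\]
where $\alpha$ runs over the poset of simplices of the nerve of the cover. By Step 1, restriction from any $S_\alpha$ to any of its points is an equivalence. Hence all transition functors in the limit are equivalences. The nerve is homotopy equivalent to $S$, so it is contractible, and $\cC(S)\to\cC(S_\alpha)$ is an equivalence for every $\alpha$. Choosing $S_\alpha$ to contain $s$ completes the proof. \qed

\begin{thebibliography}{AGKRRV}

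\bibitem[AGKRRV]{AGKRRV} D.~Arinkin, D.~Gaitsgory, D.~Kazhdan, S.~Raskin, N.~Rozenblyum and Y.~Varshavsky, \emph{The stack of local systems with restricted variation and geometric Langlands theory with nilpotent singular support}, arXiv:2010.01906.

\bibitem[BZN]{BZN} D.~Ben-Zvi and D.~Nadler, \emph{Betti geometric Langlands}, Proc. Sympos. Pure Math. 97.2 (2018); arXiv:1606.08523.

\bibitem[FK]{FK} J.~F\ae rgeman and M.~Kj\ae rsgaard, \emph{Local constancy of the Betti automorphic category over the moduli of curves}, arXiv:2610.12384.

\bibitem[FR]{FR} J.~F\ae rgeman and S.~Raskin, \emph{Non-vanishing of geometric Whittaker coefficients for reductive groups}, arXiv:2207.02955.

\bibitem[FGV]{FGV} E.~Frenkel, D.~Gaitsgory and K.~Vilonen, \emph{On the geometric Langlands conjecture}, J. Amer. Math. Soc. 15 (2002).

\bibitem[GKRV]{GKRV} D.~Gaitsgory, D.~Kazhdan, N.~Rozenblyum and Y.~Varshavsky, \emph{A toy model for the Drinfeld--Lafforgue shtuka construction}, Indag. Math. 33 (2022); arXiv:1908.05420.

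\bibitem[GR]{GR} D.~Gaitsgory and S.~Raskin, \emph{Geometric Langlands in positive characteristic from characteristic zero}, arXiv:2508.02237.

\bibitem[Gi]{Gi} V.~Ginzburg, \emph{The global nilpotent variety is Lagrangian}, Duke Math. J. 109 (2001).

\bibitem[GS]{GS} S.~Guillermou and P.~Schapira, \emph{Microlocal theory of sheaves and Tamarkin's non displaceability theorem}, in Homological Mirror Symmetry and Tropical Geometry, Springer, 2014; arXiv:1106.1576.

\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on Manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem[Kj]{Kj} M.~Kj\ae rsgaard, \emph{Collisions of nilpotent Higgs fields}, arXiv:2610.17147.

\bibitem[La]{La} G.~Laumon, \emph{Un analogue global du c\^one nilpotent}, Duke Math. J. 57 (1988).

\bibitem[LV]{LV} G.~Lusztig and D.~Vogan, \emph{Singularities of closures of $K$-orbits on flag manifolds}, Invent. Math. 71 (1983).

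\bibitem[NY1]{NY1} D.~Nadler and Z.~Yun, \emph{Spectral action in Betti geometric Langlands}, Israel J. Math. 232 (2019); arXiv:1611.04078.

\bibitem[NY2]{NY2} D.~Nadler and Z.~Yun, \emph{Automorphic gluing functor in Betti geometric Langlands}, arXiv:2105.12318.

\bibitem[NY3]{NY3} D.~Nadler and Z.~Yun, \emph{The global nilpotent cone for universal curves}, arXiv:2603.01261.

\bibitem[Ne]{Ne} A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology 31 (1992).

\bibitem[RS]{RS} M.~Robalo and P.~Schapira, \emph{A lemma for microlocal sheaf theory in the $\infty$-categorical setting}, Publ. Res. Inst. Math. Sci. 54 (2018).

\end{thebibliography}

\end{document}
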